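\documentclass[draftclsnofoot,12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\hat{\mathbf{e}}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\DoF}{\mathrm{DoF}}

\begin{document}

\title{The MAT Scheme with Quantized Feedback:\\ A Short Proof via the First Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With exact but outdated channel knowledge, the scheme of Maddah-Ali and Tse (MAT) attains $K/H_K$ degrees of freedom (DoF) in the $K$ antenna, $K$ user broadcast channel, where $H_K=1+\frac12+\dots+\frac1K$. Xu, Andrews and Jafar found that this becomes $(1+(K-1)\min\{\alpha,1\})/H_K$ when each channel direction is reported with $\alpha(K-1)\log_2P$ bits at power $P$. From this they obtained the coherence times for which the scheme repays its feedback. Their proof estimates the small singular values of an interference matrix that spans all $K$ phases of the scheme. We give a short, self-contained proof of the same equality for every $K\ge2$ and $\alpha>0$. The lower bound follows by running the usual backward decoder and keeping the order of its error. The upper bound follows by data processing at the end of the first phase, which leaves only scalar Gaussian channels. The net DoF and both coherence time thresholds are recovered as a corollary.
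\end{abstract}

\section{Introduction}

A multi-antenna transmitter can serve several users at once only if it learns something about their channels. What it learns through feedback is both late and coarse. Zero-forcing (ZF) precoding tolerates coarseness if the number of feedback bits grows logarithmically with the power \cite{Jindal}, but it fails once the reports are out of date. The MAT scheme \cite{MAT} tolerates any delay, since it uses old reports only to reconstruct what the users have already overheard. Its sensitivity to coarse reports is the subject of this paper.

\subsection{Background and Motivation}

Xu, Andrews and Jafar \cite[Theorem 4]{XAJ} gave the multiplexing gain of the MAT scheme as a function of the feedback rate. Their argument collects the interference at one receiver, over the whole scheme, into a matrix, and expresses the DoF through its singular values. It takes the rank of the unquantized matrix from \cite{MAT}. It then bounds the small singular values from above by Weyl's perturbation inequality, and from below by the negative second moment identity. Two steps are delicate. The distance from each row of the matrix to the span of the others must be bounded below, and this bound is asserted without derivation. Also, $\mathbb{E}\log\sigma^2$ is replaced by $\log\mathbb{E}\sigma^2$ for singular values $\sigma$, which requires more than the stated fact that $\sigma\to0$.\footnote{Numbering and comments refer to the May 2011 arXiv version of \cite{XAJ}.}

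We know of no other proof for general $K$. The closest later analysis is by Adhikary \emph{et al.} \cite{Adhikary}, who track the residual error after interference cancellation for two users with analog feedback. Kobayashi and Caire \cite{KC} compare the net DoF of MAT and ZF when downlink training is also charged. Chen and Elia \cite{CE} show that for two users a different scheme needs less accurate delayed feedback. The result discussed here is therefore a statement about the MAT scheme, and not about the capacity of the channel.

\subsection{Summary of Main Result}

We reprove the theorem of \cite{XAJ} in both directions. In the first phase of the scheme, a user's data are sent $K$ symbols at a time. We show that each such vector is worth one equation at signal-to-noise ratio $P$ and $K-1$ equations at ratio $P^{\min\{\alpha,1\}}$.

For the lower bound, each step of backward decoding solves a small, well-conditioned linear system, so the order of the error never changes. For the upper bound, everything sent after phase one is a function of the symbols that phase one creates, so the later phases need no analysis. A genie then reveals all the interference except one Gaussian scalar per slot, and these scalars act as independent noises. This reduction takes the place of the singular value estimates. Both bounds are proved in probability and averaged only at the end, so no logarithm is exchanged with an expectation.

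The theorem and its net DoF consequences are due to \cite{XAJ}. The scheme and its decoding order are due to \cite{MAT}, and our lower bound is a $K$ user form of the two user cancellation in \cite{XAJ,Adhikary}. The quantization estimates come from \cite{Mukkavilli,Jindal}; their short proofs are included. Genie arguments and the entropy inequalities we use are standard \cite{CT}. Our contribution is the reduction to phase one and the proof built on it.

\section{System Model}

We work in the model of \cite{XAJ}. A transmitter with $K\ge2$ antennas and power $P$ serves $K$ single antenna users, and user $r$ receives $\h_r^*[t]\mathbf{x}[t]$ plus independent $\mathcal{CN}(0,1)$ noise. The vectors $\h_r\sim\mathcal{CN}(0,\mathbf{I}_K)$ are independent across users and across fading blocks of $N$ symbols. Logarithms are to base $2$, and $a\wedge b=\min\{a,b\}$.

Fix $\alpha>0$ and put
\[
Q=\alpha(K-1)\log P,\qquad \delta=P^{-\alpha/2},\qquad \beta=\alpha\wedge1 .
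\]
A user reports its channel by naming the vector $\e_r$, in a codebook of $\lceil2^Q\rceil$ unit vectors, whose angle $\theta_r$ with $\h_r$ is least. The codebook minimizes $\mathbb{E}\sin^2\theta_r$. Reports arrive after $N_{\rm fd}$ symbols. Each receiver knows its own channel and all the reports.

If $R(P)$ is the sum throughput and $F(P)$ the sum feedback rate, then the multiplexing gain, the feedback overhead and the net DoF are
\[
\DoF=\lim_{P\to\infty}\frac{R(P)}{\log P},\qquad
\mathrm{FB}=\lim_{P\to\infty}\frac{F(P)}{\log P},\qquad
\widehat{\DoF}=\DoF-\mathrm{FB}.
\]

For a function $X$ of $P$ and the channels, we write $X=O_p(a)$ if
\[
\lim_{\lambda\to\infty}\ \limsup_{P\to\infty}\ \Pr\{|X|>\lambda a(P)\}=0 .
\]
Finite sums and products of such terms obey the usual rules for $O(\cdot)$. We set $1/0=\infty$, and likewise for the norm of the inverse of a singular matrix.

\section{Background}

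\subsection{Optimal Vector Quantization}

With $\g_r=\h_r/\|\h_r\|$, write
\begin{equation}\label{eq:split}
\e_r=a_r\g_r+\sin\theta_r\,\w_r,\qquad |a_r|=\cos\theta_r,\quad \|\w_r\|=1,\quad \w_r\perp\g_r .
\end{equation}
The quantization error has order exactly $\delta$ \cite{Mukkavilli,Jindal}:
\begin{equation}\label{eq:angle}
\sin\theta_r=O_p(\delta),\qquad 1/\sin\theta_r=O_p(1/\delta).
\end{equation}
Indeed, the squared sine of the angle between $\h_r$ and a fixed vector is at most $x\in[0,1]$ with probability $x^{K-1}$. For a codebook of independent isotropic vectors, this gives
\[
\mathbb{E}\sin^2\theta_r\le\int_0^\infty e^{-2^Qx^{K-1}}dx=\Gamma\!\left(\tfrac{K}{K-1}\right)\delta^2\le\delta^2 .
\]
The optimal codebook does at least as well, so Markov's inequality gives the first estimate. The second is the union bound $\Pr\{\sin\theta_r\le\delta/\lambda\}\le2\lambda^{-2(K-1)}$, valid for $P\ge1$.

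\subsection{Zero Forcing with Delayed Feedback}

With current reports of $Q$ bits, ZF has multiplexing gain $K\beta$ \cite{Jindal}. The baseline of \cite{XAJ} collects $K$ reports per block and uses ZF for whatever remains of the block after they arrive. Its net DoF is thus $K\beta\max\{0,1-N_{\rm fd}/N\}-\alpha K(K-1)/N$. The supremum over $\alpha$ is $\max\{0,d_{\rm ZF}\}$, where
\begin{equation}\label{eq:zf}
d_{\rm ZF}=K\Big(1-\frac{N_{\rm fd}+K-1}{N}\Big).
\end{equation}
The other baseline is single user transmission, whose net DoF is $1$. These values enter only in Corollary~\ref{cor}.

\subsection{The MAT Scheme with Quantized Feedback}

Choose positive integers $n_1,\dots,n_K$ with $jn_j=(K-j)n_{j+1}$ for $j<K$, for example $n_j=(j-1)!\,(K-j)!$. For $j<K$, fix a $j\times(j+1)$ matrix $\mathbf{G}_j$ in which any $j$ columns are independent, with $\mathbf{G}_1=[1\ \ 1]$. Vandermonde matrices will do.

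The scheme has $K$ phases, and every slot lies in a different fading block. Phase $j$ has slots $t(S,1),\dots,t(S,n_j)$ for each set $S$ of $j$ users. We say that these slots \emph{serve} $S$. In each of them, $K-j+1$ symbols for $S$ are placed on the first $K-j+1$ antennas. Let $\s[t]\in\mathbb{C}^K$ be this vector, padded with zeros.

\emph{Phase one.} The vectors $\s[t]$ are independent $\mathcal{CN}(0,\mathbf{I}_K)$ data. Each user has $n=n_1$ of them, that is, $D=Kn$ data symbols.

\emph{From phase $j$ to phase $j+1$.} After a slot $t$ serving $S$, each user $r\notin S$ reports $\e_r[t]$, and the transmitter computes
\[
L_r[t]=\e_r^*[t]\,\s[t].
\]
For each set $S'$ of $j+1$ users and each $i\le n_j$, the numbers $L_r[t(S'\setminus\{r\},i)]$, $r\in S'$, form a \emph{group}. Multiplying the group by $\mathbf{G}_j$ yields $j$ symbols for $S'$. The $jn_j=(K-j)n_{j+1}$ symbols so obtained fill the slots serving $S'$.

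Phase $j$ has $\binom Kjn_j=D/j$ slots, so there are $T=DH_K$ slots in all. The reports are unit vectors and the $\mathbf{G}_j$ are fixed. Hence there is a constant $c>0$ such that $\s[t]$ has power at most $1/c$ for all channel values. The transmitter sends $\mathbf{x}[t]=\sqrt{cP}\,\s[t]$, and we rescale the outputs to
\[
y_r[t]=\h_r^*[t]\,\s[t]+z_r[t],\qquad z_r[t]\sim\mathcal{CN}\big(0,1/(cP)\big).
\]
The scheme is run in parallel on the $N$ symbols of each block, with shared reports. Independent runs are interleaved so that every report arrives before it is needed.

Let $\bu_A\in\mathbb{C}^D$ be the data of user $A$ and $\y_A\in\mathbb{C}^T$ its outputs. As in \cite{XAJ}, the other users' data are treated as Gaussian noise, so the throughput is
\begin{equation}\label{eq:rate}
R(P)=\frac1T\sum_{A=1}^K\mathbb{E}J_A,\qquad J_A=I(\bu_A;\y_A).
\end{equation}
Here and below, mutual informations, entropies and mean square errors are computed for fixed channel values, and are thus functions of the channels. In \cite{XAJ} a zero-forcing filter is first applied to $\y_A$. Remark~\ref{rem} shows that this does not affect the result.

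\section{Main Results}

\subsection{Two User Case}

The mechanism is visible for $K=2$, which we describe only as an illustration. Up to noise and a known factor in the last slot, user $A$ sees
\[
\h_A^*[1]\bu_A,\qquad \h_A^*[2]\bu_B,\qquad \e_B^*[1]\bu_A+\e_A^*[2]\bu_B .
\]
The second output gives the component of $\bu_B$ along $\h_A[2]$. The orthogonal component is never overheard, and it enters the third output with a coefficient of modulus $\sin\theta_A[2]$, which has order $\delta$. So $A$ holds one equation at ratio $P$ and one at ratio $P^\beta$, and the two users together obtain $2(1+\beta)/3$ DoF. For general $K$, each interfering slot of phase one again contains a single harmful direction.

\subsection{General $K$ User Case}

The first lemma concerns one slot. It says that the decoder's linear systems are well conditioned, and that the harmful direction leaks at order at least $\delta$.

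\begin{lemma}\label{lem:geo}
Fix a slot and a user $A$.
\begin{enumerate}
\item[(a)] Take the row $\h_A^*$ and the rows $\e_r^*$ of any $m-1$ other users, where $1\le m\le K$. The matrix formed by their first $m$ columns has an inverse of norm $O_p(1)$.
\item[(b)] Let $B\ne A$, and let $\bv$ be a unit vector orthogonal to $\h_A$ and to the $K-2$ vectors $\e_r$, $r\notin\{A,B\}$. Then $1/|\e_A^*\bv|=O_p(1/\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix A.\end{proof}

The next two lemmas bound the information delivered to a user.

\begin{lemma}\label{lem:low}
$J_A\ge n\big(1+(K-1)\beta\big)\log P-O_p(1)$.
\end{lemma}
\begin{proof}See Appendix B.\end{proof}

\begin{lemma}\label{lem:up}
$J_A\le n\big(1+(K-1)\alpha\big)\log P+O_p(1)$.
\end{lemma}
\begin{proof}See Appendix C.\end{proof}

\begin{theorem}[{\cite[Theorem 4]{XAJ}}]\label{thm}
For every $K\ge2$ and $\alpha>0$, the MAT scheme with $Q=\alpha(K-1)\log P$ bits per report has multiplexing gain
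\[
\DoF=\frac{1+(K-1)\beta}{H_K}=\Big(\frac{1+(K-1)\alpha}{K}\wedge1\Big)\frac{K}{H_K}.
\]
\end{theorem}
\begin{proof}
Revealing the other users' data to $A$ leaves a Gaussian channel with $D$ inputs. By the power constraint,
\[
0\le J_A\le D\log\Big(1+P\sum_t\|\h_A[t]\|^2\Big)\le D\log P+D\log\Big(1+\sum_t\|\h_A[t]\|^2\Big)
\]
for $P\ge2$. Use this upper bound if $\alpha\ge1$ and Lemma~\ref{lem:up} if $\alpha<1$. Together with Lemma~\ref{lem:low}, they give $J_A/\log P\to n(1+(K-1)\beta)$ in probability. The display also dominates $J_A/\log P$ by an integrable variable that does not depend on $P$, so the expectations converge to the same limit. Substitute in \eqref{eq:rate} and use $Kn/T=1/H_K$.
\end{proof}

\begin{remark}\label{rem}
The theorem is unchanged if each receiver first applies the best $D\times T$ linear filter, since the proof of Lemma~\ref{lem:low} uses only $D$ linear functions of $\y_A$. It is also unchanged for the particular filter of \cite{XAJ}, which keeps the $D$ weakest interference directions. This is checked in Appendix D, on which the theorem itself does not depend.
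\end{remark}

\subsection{Feedback Overhead and Net DoF}

Phase $j$ needs $K-j$ reports in each of its $D/j$ slots. This makes $K(T-D)$ reports of $Q$ bits per $NT$ channel uses. Theorem~\ref{thm} therefore gives
\begin{equation}\label{eq:net}
\widehat{\DoF}=\frac{1+(K-1)\beta}{H_K}-\frac{\alpha K(K-1)(H_K-1)}{NH_K}.
\end{equation}

\begin{corollary}[\cite{XAJ}]\label{cor}
Let
\[
N_1=\frac{K(K-1)(H_K-1)}{K-H_K},\qquad N_2=\frac{H_KN_{\rm fd}+K-1}{H_K-1}.
\]
With $\alpha$ optimized for each scheme, MAT has strictly larger net DoF than both baselines exactly when $N_1<N<N_2$, and then $\alpha=1$ is optimal. If $N_1\le N_2$, single user transmission is best for $N\le N_1$ and ZF is best for $N\ge N_2$.
\end{corollary}
\begin{proof}
The expression \eqref{eq:net} is affine on $0<\alpha\le1$ and decreasing for $\alpha\ge1$. Its supremum is therefore the larger of $1/H_K<1$ and its value at $\alpha=1$, which is
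\[
d_{\rm MAT}=\frac{K\big(N-(K-1)(H_K-1)\big)}{NH_K}.
\]
Rearranging shows that $d_{\rm MAT}-1$ has the sign of $N-N_1$. By \eqref{eq:zf}, $d_{\rm MAT}-d_{\rm ZF}$ has the sign of $N_2-N$. All the claims follow.
\end{proof}

Since $H_K\sim\ln K$, for large $K$ the thresholds are
\[
N_1=(1+o(1))K\ln K,\qquad N_2=(1+o(1))\frac{N_{\rm fd}+K/\ln K}{1-1/\ln K},
\]
as in \cite{XAJ}.

\appendix

\subsection{Proof of Lemma \ref{lem:geo}}

By \eqref{eq:split}, \eqref{eq:angle} and multilinearity, replacing the vectors $\e_r$ by $\g_r$ in either determinant below changes its modulus by $O_p(\delta)$, and $\delta\to0$. Suppose that after this replacement the modulus is almost surely nonzero and has a law independent of $P$. Then the reciprocal of the original determinant is $O_p(1)$.

(a) After the replacement, the matrix is an $m\times m$ matrix of independent Gaussians with its rows rescaled by nonzero factors. It does not depend on $P$ and is almost surely nonsingular. The original matrix has entries $O_p(1)$, so Cramer's rule gives the claim.

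(b) Since $\bv\perp\g_A$, we have $|\e_A^*\bv|=\sin\theta_A\,|\w_A^*\bv|$. The vectors $\g_A$ and $\e_r$, $r\notin\{A,B\}$, are $K-1$ unit vectors orthogonal to $\bv$. Hadamard's inequality therefore gives
\[
|\w_A^*\bv|\ge\big|\det[\,\w_A,\ \g_A,\ (\e_r)_{r\notin\{A,B\}}\,]\big| .
\]
After the replacement, the first two columns are an orthonormal pair determined by $\h_A$, and the others are isotropic and independent of $\h_A$ and of each other. By unitary invariance, the law of the modulus is unchanged if that pair is taken to be the first two coordinate vectors. So this law is independent of $P$ and has no atom at zero. Hence $1/|\w_A^*\bv|=O_p(1)$, and \eqref{eq:angle} finishes the proof.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:low}}

Say that $A$ \emph{resolves} a signal if some linear function of $\y_A$ estimates it with root mean square error $O_p(P^{-\beta/2})$. A linear combination of resolved signals with $O_p(1)$ coefficients is again resolved.

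In every slot, $A$ resolves $\h_A^*\s$, because the noise variance is $1/(cP)$. It also resolves $L_A=\e_A^*\s$. Indeed, by \eqref{eq:split}, $L_A$ differs from $a_A^*\h_A^*\s/\|\h_A\|$ by a term of power at most $\sin^2\theta_A/c=O_p(P^{-\alpha})$.

We show by downward induction on $j$ that $A$ resolves $\s[t]$ for every slot $t$ of phase $j$ that serves a set $S\ni A$. Let $r\notin S$; in the base case $j=K$ there is no such user. The number $L_r[t]$ lies in a group for $S\cup\{r\}$. User $A$ resolves the $j$ symbols made from this group, by induction. It also resolves its own entry of the group, which has the form $L_A[t']$. The other $j$ columns of $\mathbf{G}_j$ are independent, so $A$ resolves $L_r[t]$. Thus it resolves $\h_A^*[t]\s[t]$ and the $K-j$ numbers $\e_r^*[t]\s[t]$, $r\notin S$. By Lemma~\ref{lem:geo}(a) with $m=K-j+1$, it resolves $\s[t]$.

Now expand each of $A$'s $n$ data vectors $\s[t]$ in an orthonormal basis that begins with $\g_A[t]$. The $D$ coordinates are independent $\mathcal{CN}(0,1)$ variables. The first coordinate of each vector is estimated by $y_A[t]/\|\h_A[t]\|$ with mean square error $O_p(P^{-1})$. The other $K-1$ are estimated with mean square error $O_p(P^{-\beta})$, by the case $j=1$ above. Call these mean square errors $\mu_1,\dots,\mu_D$. Entropy is subadditive, and the Gaussian maximizes it for a given power, so
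\[
J_A=h(\bu_A)-h(\bu_A\mid\y_A)\ge\sum_{k=1}^D\log\frac1{\mu_k}\ge n\big(1+(K-1)\beta\big)\log P-O_p(1).\tag*{$\square$}
\]

\subsection{Proof of Lemma \ref{lem:up}}

Write $t_{r,i}=t(\{r\},i)$ for the slots of phase one. In each slot $t=t_{B,i}$ with $B\ne A$, choose $\bv$ as in Lemma~\ref{lem:geo}(b). This is possible because only $K-1$ orthogonality conditions are imposed. Put
\[
\xi_{B,i}=\bv^*\s[t],\qquad \gamma_{B,i}=\e_A^*[t]\,\bv .
\]
Let $W$ consist of the remainders $\s[t]-\xi_{B,i}\bv$ in all these slots, and of the noises $z_A[t]$ in all slots other than $t_{A,1},\dots,t_{A,n}$. Orthogonal components of a white Gaussian vector are independent. Hence $W$, $\bu_A$, the noises $z_A[t_{A,i}]$ and the $\mathcal{CN}(0,1)$ variables $\xi_{B,i}$ are mutually independent.

By the choice of $\bv$, $W$ determines $y_A[t_{B,i}]$, and also $L_r[t_{B,i}]$ for $r\notin\{A,B\}$. So $W$ determines every phase two symbol for a pair that does not contain $A$. The $i$th symbol for the pair $\{A,B\}$ is $L_B[t_{A,i}]+L_A[t_{B,i}]$. Up to a term determined by $W$, it equals
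\[
q_{B,i}=\e_B^*[t_{A,i}]\,\s[t_{A,i}]+\gamma_{B,i}\,\xi_{B,i}.
\]
Everything transmitted after phase one is a function of the phase two symbols. Therefore $\y_A$ is a function of $W$, the $n$ outputs $y_A[t_{A,i}]$ and the $n(K-1)$ numbers $q_{B,i}$.

Since $W$ is independent of $\bu_A$ and these $nK$ scalars jointly, data processing bounds $J_A$ by the information that the scalars carry about $\bu_A$. They are independent given $\bu_A$, so this is at most the sum of their separate informations:
\[
J_A\le\sum_{i=1}^n\Big[\log\big(1+cP\|\h_A[t_{A,i}]\|^2\big)+\sum_{B\ne A}\log\big(1+|\gamma_{B,i}|^{-2}\big)\Big].
\]
Lemma~\ref{lem:geo}(b) gives $|\gamma_{B,i}|^{-2}=O_p(P^\alpha)$, which proves the claim.\hfill$\square$

\subsection{Proof of Remark \ref{rem}}

Write $\y_A=\mathbf{M}\bu_A+\mathbf{F}\bu'+\mathbf{z}_A$, where $\bu'$ is the other users' data and $\|\mathbf{M}\|=O_p(1)$. Express $\y_A$ in an orthonormal eigenbasis of $\mathbf{F}\mathbf{F}^*$, with eigenvalues $\sigma_1^2\ge\dots\ge\sigma_T^2$. The filter of \cite{XAJ} keeps the last $D$ coordinates. The coordinates are independent given $\bu_A$, so dropping the others loses at most $(T-D)\log(1+\|\mathbf{M}\|^2/\sigma_{T-D}^2)$ bits. It suffices to show that $1/\sigma_{T-D}=O_p(1)$, for then the bounds in the proof of Theorem~\ref{thm} hold for the filtered output too.

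Exactly $T-D$ slots serve sets avoiding $A$, and their signals depend only on $\bu'$. We show that the corresponding rows of $\mathbf{F}$ have a right inverse of norm $O_p(1)$, which gives the required bound. Prescribe the values $\h_A^*[t]\s[t]$ in these slots, and choose their vectors $\s[t]$ for $j=K-1,\dots,1$ in turn.

Each $\mathbf{G}_j$ has full row rank. So we can pick values for the groups of the sets avoiding $A$ that produce the vectors already chosen in phase $j+1$; for $j=K-1$ there are no such groups. In a phase $j$ slot serving $S\not\ni A$, this prescribes $L_r[t]$ for the $K-j-1$ users $r\notin S\cup\{A\}$. By Lemma~\ref{lem:geo}(a) with $m=K-j$, these equations and the one for $\h_A^*[t]\s[t]$ have a solution supported on the first $K-j$ antennas. Every step is a linear map of norm $O_p(1)$, and the last step produces the required $\bu'$.\hfill$\square$

\end{document}
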